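\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\I}{\mathbbm 1}
\newcommand{\iu}{\mathrm i}
\newcommand{\ed}{\mathrm e}
\newcommand{\hH}{\hat H}
\newcommand{\hG}{\hat G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\fh}{\mathfrak h}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\br}[1]{\langle #1\rangle}
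\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Spectral type of the edge of time-reversal symmetric insulators]{Spectral type of the edge of topological insulators with an odd time-reversal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the edge spectrum of two-dimensional insulators with an odd time-reversal symmetry, in a spectral gap or a mobility gap of the bulk. If the $\Z_2$ index is non-trivial, every boundary condition gives absolutely continuous spectrum of multiplicity at least two, and almost every one gives purely absolutely continuous spectrum of multiplicity exactly two. If the index is trivial, almost every boundary condition gives pure point spectrum. The proof rests on a bulk-edge correspondence at fixed energy, which identifies the index with the parity of the number of perfectly transmitted channels.
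\end{abstract}

\maketitle

\section{Introduction}

Disorder at the edge of a quantum spin Hall insulator is expected to localize Kramers pairs of edge modes two at a time. One pair should survive if the $\Z_2$ index of the bulk is non-trivial, and none otherwise \cite{KM,XM}. Bols and Cedzich \cite{BC} proved that a non-trivial index forces absolutely continuous edge spectrum throughout a spectral gap, as Bols and Werner \cite{BW} had done for Hall insulators. Their argument also gives multiplicity at least two. Drouot, Shapiro and Zhu \cite{DSZ} extended the result to curved interfaces, still in a spectral gap. In a mobility gap, Becker and Yang \cite{BY} bounded the absolutely continuous multiplicity from below by the Hall index, which vanishes under time-reversal symmetry.

None of these results excludes singular spectrum or bounds the multiplicity from above. Such statements are known for an effective one-dimensional model. Sadel and Schulz-Baldes \cite{SS} showed that a stationary random Dirac operator has purely absolutely continuous spectrum of multiplicity two if its number of channels is odd. If that number is even they showed that the spectrum is singular, and expected it to be pure point. In this paper we prove the full dichotomy for the half-plane. We first extend the theorem of \cite{BC} to mobility gaps. We then show that, after an arbitrarily weak random perturbation of any given boundary condition, the index determines both the spectral type and the absolutely continuous multiplicity.

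We work at a fixed energy, with the boundary values of the Green function. An index theorem gives the parity of the number of open channels. Two channels leaving in the same direction would make the Green function sensitive to arbitrarily distant random variables, which is impossible. This step is in the spirit of Kotani theory \cite{Kotani,Remling}. Purity then follows by spectral averaging, as in Jak\v si\'c and Last \cite{JL} and in \cite{SS}. For a trivial edge we adapt the fluctuation method of Schenker \cite{Schenker}, developed further in \cite{CS,CPSS}, and conclude with the criterion of Simon and Wolff \cite{SW}.

\section{Setup and Results}

\subsection{Edge spectrum in a mobility gap}

Let $\Gamma=\Z\times\N$, with $0\in\N$. For $x,y\in\Z^2$ put
\[
|x|=|x_1|+|x_2|,\qquad \br x=1+|x|,\qquad d(x,y)=|x_1-y_1|+|x_2|+|y_2|.
\]
An integer $a$ also denotes the point $(a,0)$. We write $P_x$ for the projection on the site $x$, and $T_{xy}=P_xTP_y$ and $T_\Lambda=\I_\Lambda T\I_\Lambda$ for blocks of an operator or kernel $T$.

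The model is that of \cite{BC}. The bulk Hamiltonian $H$ acts on $\ell^2(\Z^2,\C^n)$ and the half-space Hamiltonian $\hH$ on $\ell^2(\Gamma,\C^n)$. Both are self-adjoint and commute with an anti-unitary $\tau$, where $\tau^2=-\I$ and $\tau P_x=P_x\tau$. For some $\mu>0$,
\begin{equation}\label{eq:local}
\norm{H_{xy}}\le C\ed^{-\mu|x-y|}\quad(x,y\in\Z^2),\qquad \norm{H_{xy}-\hH_{xy}}\le C\ed^{-\mu d(x,y)}\quad(x,y\in\Gamma).
\end{equation}
Let $G(z)=(H-z)^{-1}$ and $\hG(z)=(\hH-z)^{-1}$. Half-space operators are extended by zero to the plane. Suprema over $\eta$ run over $0<|\eta|\le1$.

We call an energy $E$ \textbf{localized} if there is $\nu\ge1$ such that for all $k$
\begin{equation}\label{eq:loc}
\sup_\eta\norm{G_{xy}(E+\iu\eta)}\le C_k\br x^\nu\br{x-y}^{-k}\qquad(x,y\in\Z^2).
\end{equation}
We call $E$ \textbf{regular} with rate $\mu'>0$ if there are $C$, $\nu$ and a set $\cA\subset\Z$, of positive lower density in both $\N$ and $-\N$, such that
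\begin{equation}\label{eq:reg}
\sup_\eta\norm{G_{xy}(E+\iu\eta)}\le C\br{x-a}^\nu\ed^{-\mu'|x-y|}\qquad(a\in\cA,\ x,y\in\Z^2).
\end{equation}
Taking adjoints, the prefactors may equally be placed on $y$. Regular energies are localized. Energies in a spectral gap are regular by the Combes--Thomas estimate \cite{AW}. By Appendix \ref{app}, almost every energy in a mobility gap in the sense of \cite{BSS} is localized, and almost every energy in an interval of dynamical localization of a stationary random $H$ is regular. In both cases the rate in \eqref{eq:reg}, where it applies, is uniform on compact subintervals.

For a unitary $T$ and a projection $P$ with compact commutator, let
\[
\ind_2(T,P)=\dim\ker(TPT^*-P-\I)\bmod 2 .
\]
For localized $E$ let $P_F=\I_{(-\infty,E]}(H)$, and let $U$ be multiplication by $\ed^{\iu\arg x}$. Then $[U,P_F]$ is compact (Lemma \ref{lem:angular}), and the \textbf{bulk index} is $\ind_2^B(H,E)=\ind_2(U,P_F)$.

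Throughout, $\Delta$ is a bounded Borel set such that almost every $E\in\Delta$ is localized and has the same bulk index, denoted $\ind_2^B(H,\Delta)$. Constancy of the index is automatic in a spectral gap, and is proved in \cite{BSS} for the mobility gaps considered there.

\begin{thm}\label{thm:every}
If $\ind_2^B(H,\Delta)=1$, then the absolutely continuous spectrum of $\hH$ has multiplicity at least two at almost every $E\in\Delta$. In particular $\Delta\subset\sigma_{\rm ac}(\hH)$ if $\Delta$ is an open interval.
\end{thm}

We now randomize the boundary condition within the class \eqref{eq:local}. For each pair $\{x,y\}\subset\Gamma$, with $x=y$ allowed, consider the real vector space of self-adjoint, $\tau$-invariant operators whose only non-zero blocks are $B_{xy}$ and $B_{yx}$. Choose a Hilbert--Schmidt orthonormal basis in each of these spaces, and list all the basis elements as $(B_\alpha)$. Fix $\varepsilon,\kappa>0$ and set
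\begin{equation}\label{eq:random}
\hH_\omega=\hH+\sum_\alpha w_\alpha\omega_\alpha B_\alpha,\qquad w_\alpha=\varepsilon\,\ed^{-\kappa d(x,y)}\ \text{ if $B_\alpha$ belongs to $\{x,y\}$}.
\end{equation}
The $\omega_\alpha$ are independent, with a common density $\gamma\in C^2_c(\R)$. Every $\hH_\omega$ is again a half-space Hamiltonian for $H$, and $\norm{\hH_\omega-\hH}\le C\varepsilon$. Our main result is the following dichotomy.

\begin{thm}\label{thm:main}
Suppose that almost every $E\in\Delta$ is regular. For every $\hH$ and all $\varepsilon,\kappa>0$, the following hold almost surely.
\begin{enumerate}
\item If $\ind_2^B(H,\Delta)=1$, the spectrum of $\hH_\omega$ in $\Delta$ is purely absolutely continuous of multiplicity exactly two. That is, $\hH_\omega$ restricted to $\Ran\I_\Delta(\hH_\omega)$ is unitarily equivalent to multiplication by $E$ on $L^2(\Delta,\C^2)$.
\item If $\ind_2^B(H,\Delta)=0$, then $\hH_\omega$ has no absolutely continuous spectrum in $\Delta$. If moreover $\kappa\le\mu$ and almost every $E\in\Delta$ is regular with rate $\kappa$, the spectrum in $\Delta$ is pure point, and $\Ran\I_\Delta(\hH_\omega)$ is spanned by eigenfunctions that decay faster than any power.
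\end{enumerate}
\end{thm}

\begin{remark}\mbox{}
\begin{itemize}
\item Thus the bound in Theorem \ref{thm:every} is optimal, and the theorem has a converse. Part (1) applies even when $H$ has dense point spectrum in $\Delta$.
\item Theorem \ref{thm:main} cannot hold for every boundary condition. Condition \eqref{eq:local} allows one to decouple the row $x_2=0$ and put any local $\tau$-invariant Hamiltonian on it. This adds spectrum of any type, in either phase.
\item We do not treat curved edges or disorder of strictly finite range, and we do not prove exponential decay of the eigenfunctions.
\end{itemize}
\end{remark}

\subsection{Bulk-edge correspondence at fixed energy}

The Borel transform of a finite complex measure $\sigma$ has boundary values almost everywhere, and its maximal function is of weak type $(1,1)$ \cite{Stein}. Hence
\begin{equation}\label{eq:weak}
\int_\Delta\sup_\eta\Big|\int\frac{d\sigma(t)}{t-E-\iu\eta}\Big|^{1/2}dE\le C_\Delta\norm\sigma^{1/2}.
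\end{equation}
Put
\[
\xi(E)=\sum_{x,y}\br x^{-3}\br y^{-3}\sup_\eta\norm{\hG_{xy}(E+\iu\eta)}^{1/2}
\]
if the entrywise limits $\hG_\pm=\hG(E\pm\iu0)$ exist, and $\xi(E)=\infty$ otherwise. By \eqref{eq:weak}, $\int_\Delta\xi\le C$ with $C$ independent of $\hH$. We call $E$ \textbf{tame} if $\xi(E)<\infty$. Almost every $E$ is tame, and then
\begin{equation}\label{eq:tame}
\sup_\eta\norm{\hG_{xy}(E+\iu\eta)}\le\xi^2\br x^6\br y^6,\qquad \hG_-=\hG_+^*=\tau\hG_+\tau^* .
\end{equation}

The kernel
\[
\rho=-\iu(\hG_+-\hG_-)=\lim_{\eta\downarrow0}2\eta\,\hG^*\hG
\]
is positive semi-definite and $\tau$-invariant. For almost every $E$ its rank is the multiplicity of the absolutely continuous spectrum at $E$ \cite{GT}. Let $\fh$ be the Hilbert space obtained from the finitely supported vectors with the form $\br{f,\rho f}$, and let $\Phi^*f\in\fh$ be the class of $f$. Then $\rho=\Phi\Phi^*$, where $\Phi$ maps $\fh$ injectively to functions on $\Gamma$, and $\dim\fh=\rank\rho$. Time reversal induces an anti-unitary on $\fh$ with square $-\I$, also denoted $\tau$.

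Let $\Pi_a$ be the projection on $\{x_1\ge a\}$ and $J_a=\iu[\hH,\Pi_a]$. The \textbf{current at energy $E$} is the operator
\begin{equation}\label{eq:current}
\cJ=\sum_{x,y}\Phi^*(J_0)_{xy}\Phi\qquad\text{on }\fh .
\end{equation}
We think of its eigenvectors with eigenvalue one as channels transmitted perfectly from left to right. Both theorems above rest on the following statement.

\begin{thm}\label{thm:bec}
Let $E$ be localized and tame. Then \eqref{eq:current} converges in trace norm and $\norm\cJ\le1$. Every eigenvalue of $\cJ$ in $(0,1)$ has even multiplicity, and
\[
\dim\ker(\cJ-\I)\bmod2=\ind_2^B(H,E).
\]
\end{thm}

\section{Proof of absolute continuity}

In this section we assume Theorem \ref{thm:bec}. Its proof in Section \ref{sec:bec} uses only Lemmas \ref{lem:decay} and \ref{lem:channels}. Constants may depend on $E$, but not on $\omega$ when $\xi$ is displayed.

\subsection{The Green function near the edge}

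Let $W=H\I_\Gamma-\hH$. By \eqref{eq:local},
\begin{equation}\label{eq:W}
\norm{W_{xy}}\le C\ed^{-\mu d(x,y)},\qquad\hG=G\I_\Gamma+GW\hG ,
\end{equation}
and
\begin{equation}\label{eq:J}
\norm{(J_a)_{xy}}\le C\ed^{-c(|x_1-a|+|x-y|)} .
\end{equation}

\begin{lem}\label{lem:decay}
Let $E$ be localized and tame, and put $q_k(x)=\br x^{\nu+6}\br{x_2}^{-k}$. For all $k$, uniformly in $x\in\Gamma$ and in $z=E+\iu\eta$ with $0<|\eta|\le1$,
\begin{enumerate}
\item $|\eta|^{1/2}\norm{P_x\hG}\le C\br x^6$,
\item $|\eta|^{1/2}\norm{P_x(\hG-G)}\le C_kq_k(x)$,
\item $\norm{\hG_{xy}}\le C_{k,y}\,q_k(x)$,
\item $\norm{P_x\Phi}\le C_kq_k(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from $|\eta|\norm{P_x\hG}^2=\norm{\im\hG_{xx}}$ and \eqref{eq:tame}. Since $|x-x'|+d(x',y)\ge d(x,y)$, we have $\norm{(GW)_{xy}}\le C_k\br x^\nu\br{d(x,y)}^{-k}$. Also $\norm{P_xG\I_{\Gamma^c}}\le C_kq_k(x)$. Inserting (1) and \eqref{eq:tame} into \eqref{eq:W} gives (2) and (3). Finally $\norm{P_x\Phi}^2=\lim2\eta\norm{P_x\hG}^2$ and $\norm{P_xG}\le C\br x^\nu$, so (2) gives (4).
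\end{proof}

Taking adjoints gives the same bounds with $P_x$ on the right. By (4) and \eqref{eq:J}, the sum \eqref{eq:current} converges in trace norm.

\subsection{Counting channels}

\begin{lem}\label{lem:channels}
Let $E$ be localized and tame. There is an operator $0\le r\le\I$ on $\fh$ such that
\begin{equation}\label{eq:Jr}
\cJ=r-\tau r\tau^* .
\end{equation}
If $f,f'$ are finitely supported, then
\begin{equation}\label{eq:flux}
\br{\hG_+f,J_a\hG_+f'}=
\begin{cases}\br{\Phi^*f,r\,\Phi^*f'}&\text{if $f,f'$ are supported in }\{x_1<a\},\\
-\br{\Phi^*f,(\I-r)\Phi^*f'}&\text{if $f,f'$ are supported in }\{x_1\ge a\}.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
For $\eta>0$, with $\Pi=\Pi_a$ and $J=J_a$, direct computation gives
\begin{equation}\label{eq:ids}
\begin{gathered}
\hG J\hG=\iu[\Pi,\hG],\qquad
\hG^*J\hG=\iu(\Pi\hG-\hG^*\Pi)+2\eta\,\hG^*\Pi\hG,\\
\hG J\hG^*=\iu(\Pi\hG^*-\hG\Pi)-2\eta\,\hG\Pi\hG^* .
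\end{gathered}
\end{equation}
By Lemma \ref{lem:decay}(3) and \eqref{eq:J}, the left-hand sides converge entrywise as $\eta\downarrow0$, by dominated convergence. Hence $R=\lim2\eta\,\hG^*\Pi_a\hG$ exists, and $\lim2\eta\,\hG\Pi_a\hG^*=\tau R\tau^*$. The kernel $R$ does not depend on $a$, because each column of $\hG$ is bounded in $\ell^2$ on vertical strips, uniformly in $\eta$.

Since $0\le R\le\rho$, we can write $R=\Phi r\Phi^*$ with $0\le r\le\I$. The second identity in \eqref{eq:ids} gives \eqref{eq:flux}. Expanding $\rho J_0\rho=-(\hG_+-\hG_-)J_0(\hG_+-\hG_-)$ with \eqref{eq:ids} and the adjoint of its first identity gives $\rho J_0\rho=R-\tau R\tau^*$. This is \eqref{eq:Jr}.
\end{proof}

The ranks of $r$ and $\I-r$ count the channels that leave to the right and to the left.

\subsection{Proof of Theorem \ref{thm:every}}

For almost every $E\in\Delta$, Theorem \ref{thm:bec} provides a non-zero $h\in\fh$. Since $\tau h\perp h$, we have $\rank\rho=\dim\fh\ge2$. \hfill\qedsymbol

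\subsection{A random edge has at most one channel in each direction}

Now $\hG,\xi,\rho,r,W,J_a$ refer to $\hH_\omega$, and almost every $E\in\Delta$ is regular. By Fubini's theorem, for almost every $E$ we have $\Ex\,\xi<\infty$, so that $E$ is almost surely tame. We only consider such $E$. Fix an orthonormal basis $\cE$ of $\ell^2(\Gamma,\C^n)$ consisting of vectors supported on single sites.

We use two elementary facts. First, let $\hG^0_+$ belong to a configuration for which $E$ is tame, and change finitely many variables. This adds an operator $V$ supported in a finite set $\Lambda$. Off the zero set of the polynomial $\det(\I+(\hG^0_+)_\Lambda V)$, the resolvent identity gives
\begin{equation}\label{eq:rational}
\hG_+=\hG_+^0-\hG_+^0V\big(\I+(\hG_+^0)_\Lambda V\big)^{-1}\hG_+^0,\qquad
\rho=(\I-\hG_+V)\rho^0(\I-\hG_+V)^* .
\end{equation}
So the entries of $\hG_+$ are rational functions of any finite set of variables, of degree at most $2n$ in each. With $\partial_\alpha=\partial/\partial\omega_\alpha$,
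\begin{equation}\label{eq:deriv}
\partial_\alpha\hG_+=-w_\alpha\hG_+B_\alpha\hG_+ .
\end{equation}

Second, for $e,e'\in\cE$ and functions $u,u'$ on $\Gamma$,
\begin{equation}\label{eq:minor}
\br{e,u}\br{e',u'}-\br{e',u}\br{e,u'}=\br{\tau u,Bu'},\qquad B=|\tau e\rangle\langle e'|-|\tau e'\rangle\langle e| .
\end{equation}
Since $\tau B\tau^*=B^*$, both $\re B$ and $\im B$ are $\tau$-invariant. Hence $B$ is a complex linear combination, with bounded coefficients, of the $B_\alpha$ belonging to the sites of $e$ and $e'$.

\begin{prop}\label{prop:one}
For almost every $E\in\Delta$, almost surely $\rank r\le1$ and $\rank(\I-r)\le1$.
\end{prop}

\begin{proof}
Fix $f,f'\in\cE$ and put $u=\hG_+f$, $u'=\hG_+f'$ and $F=\br{\tau f,\hG_+f'}$. By \eqref{eq:deriv} and \eqref{eq:tame},
\[
\partial_\alpha F=-w_\alpha\br{\tau u,B_\alpha u'} .
\]

\emph{Distant variables have little influence.} Let $\delta>0$. Since $F$ is measurable, there is a function $F_0$ of finitely many variables with $\Prob(|F-F_0|>\delta)\le\delta$. Let $\omega_\alpha$ be any other variable, and freeze all variables but this one. Then $\re F$ and $\im F$ are rational in $\omega_\alpha$ of degree at most $4n$. Each is constant or takes every value at most $4n$ times, so
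\[
\int_{|F-F_0|\le\delta}|\partial_\alpha F|\,d\omega_\alpha\le16n\delta .
\]
Hence $\Prob(|\partial_\alpha F|>\sqrt\delta)\le\delta+16n\norm\gamma_\infty\sqrt\delta$. Thus $\partial_\alpha F\to0$ in probability as $\alpha$ leaves every finite set.

Let $M(e,e')$ be the left-hand side of \eqref{eq:minor}. The weights $w_\alpha$ are invariant under translations along the edge. It follows that for fixed $x,y\in\Gamma$,
\begin{equation}\label{eq:Mzero}
\max\{|M(e,e')|:\ e\text{ at }x+a,\ e'\text{ at }y+a\}\to0\quad\text{in probability as }|a|\to\infty .
\end{equation}

\emph{Tightness.} Put $\xi_a=\sum_y\br{y-a}^{-3}(\norm{u(y)}^{1/2}+\norm{u'(y)}^{1/2})$. By \eqref{eq:weak}, $\int_\Delta\Ex\,\xi_a\,dE\le C$ uniformly in $a$. By Fatou's lemma, for almost every $E$,
\[
\liminf_{b\to\infty}\frac1b\sum_{|a|\le b}\Ex\,\xi_a<\infty .
\]
Since $\cA$ has positive lower density on both sides, there are sequences $a\to+\infty$ and $a\to-\infty$ in $\cA$ along which $\Ex\,\xi_a$ is bounded. For $a\in\cA$ we have $\norm{(GW)_{xy}}\le C\br{x-a}^\nu\ed^{-cd(x,y)}$. So \eqref{eq:W} yields
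\begin{equation}\label{eq:tight}
\norm{u(x)}+\norm{u'(x)}\le C(1+\xi_a^2)\br{x-a}^{\nu+6}\ed^{-cx_2}.
\end{equation}

\emph{Conclusion.} We have
\[
\det\begin{pmatrix}\br{u,J_au}&\br{u,J_au'}\\ \br{u',J_au}&\br{u',J_au'}\end{pmatrix}
=\frac12\sum_{e_1,\dots,e_4\in\cE}\overline{M(e_1,e_2)}\br{e_1,J_ae_3}\br{e_2,J_ae_4}M(e_3,e_4).
\]
In coordinates centred at $a$, the terms are bounded by $(1+\xi_a^2)^4$ times a fixed summable function, by \eqref{eq:J} and \eqref{eq:tight}. By \eqref{eq:Mzero}, the determinant therefore tends to zero in probability along both sequences.

By \eqref{eq:flux}, for large positive $a$ this determinant is the principal minor of $\Phi r\Phi^*$ indexed by $f,f'$. For large negative $a$ it is that of $\Phi(\I-r)\Phi^*$. So almost surely all $2\times2$ principal minors of these two positive semi-definite kernels vanish, and both have rank at most one.
\end{proof}

\subsection{Spectral averaging}

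\begin{lem}\label{lem:avg}
Let $e\in\cE$.
\begin{enumerate}
\item If $\br{e,\rho e}>0$ for almost every $\omega$ and $E\in\Delta$, then almost surely the spectral measure of $e$ is absolutely continuous on $\Delta$.
\item If $\hG_+e$ decays faster than any power for almost every $\omega$ and $E\in\Delta$, then almost surely $\I_\Delta(\hH_\omega)e$ lies in the closed span of eigenfunctions with such decay and with energies in $\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q$ be the projection on the span of $e$ and $\tau e$. By time-reversal symmetry, $\br{\tau e,g(\hH_\omega)e}=0$ for every bounded Borel function $g$. So on the cyclic subspace of $e$, the operator $\hH_\omega+tQ$ is the rank-one perturbation $\hH_\omega+t|e\rangle\langle e|$. Let $\sigma_t$ be its spectral measure for $e$, and let $F(z)=\br{e,\hG(z)e}$.

We recall three facts from \cite{SW}. The average $\int\sigma_t\,dt$ is Lebesgue measure. For $t\neq0$, the singular part of $\sigma_t$ is carried by $\{F(E+\iu0)=-1/t\}$. Its absolutely continuous part is carried by $\{\im F(E+\iu0)>0\}$.

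Fix $\omega$ such that tameness and the hypothesis hold for all $E\in\Delta$ outside a null set $\mathcal N$. Then $\sigma_t(\mathcal N)=0$ for almost every $t$. In case (1), $\sigma_t$ therefore has no singular part in $\Delta$.

In case (2), let $E\in\Delta\setminus\mathcal N$ and $u=\hG_+e$. Then $(\hH_\omega-E)u=e$, so $\norm{\hG(E+\iu\eta)e}\le\norm u$. Thus $u$ lies in the cyclic subspace and $\im F(E+\iu0)=0$. If $F(E+\iu0)=-1/t$, then $u$ is an eigenfunction of $\hH_\omega+tQ$. So $\sigma_t$ is pure point on $\Delta$, with eigenfunctions of the stated decay.

The conclusions thus hold for $\hH_\omega+tQ$, for almost every $\omega$ and $t$. The operator $Q$ is a real combination of the $B_\alpha$ at the site of $e$, and the corresponding variables have a joint density. Fubini's theorem, applied to lines in the direction $Q$, gives the conclusions for almost every $\omega$.
\end{proof}

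\subsection{Proof of Theorem \ref{thm:main}}

Suppose $r=s|h\rangle\langle h|$ with $s>0$ and $\norm h=1$. Since $\tau h\perp h$, \eqref{eq:Jr} shows that $\cJ$ has exactly one positive eigenvalue, so the index is $1$ by Theorem \ref{thm:bec}. The same holds if $\I-r$ has rank one, because $\cJ=\tau(\I-r)\tau^*-(\I-r)$. Together with Proposition \ref{prop:one} and Theorem \ref{thm:every}, this gives
\begin{equation}\label{eq:rank}
\rank\rho=2\ind_2^B(H,\Delta)\qquad\text{for almost every $\omega$ and }E\in\Delta,
\end{equation}
where the index is read as $0$ or $1$. This proves the claims on multiplicity in both phases.

Let the index be $1$. Fix $E$ for which \eqref{eq:rank} holds almost surely, and let $e\in\cE$. Suppose that $\br{e,\rho e}=0$ with positive probability. A non-zero rational function of one variable has finitely many zeros. So, almost surely on this event, $\br{e,\rho e}$ vanishes identically as a function of each single $\omega_\alpha$.

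Take $V=tB_\alpha$ in \eqref{eq:rational} and expand to first order in $t$. This gives $\Phi^*B_\alpha\hG_-e=0$ for all $\alpha$. Put $v=\tau^*\hG_-e$, which is non-zero because $(\hH_\omega-E)\hG_-e=e$. Then $\br{\tau v,B_\alpha\psi}=0$ for all $\alpha$ and all $\psi\in\Ran\Phi$. By \eqref{eq:minor}, every such $\psi$ is a multiple of $v$. This contradicts $\rank\rho=2$. Hence $\br{e,\rho e}>0$ almost surely, and Lemma \ref{lem:avg}(1) proves part (1).

The remaining claim of part (2) follows from Lemma \ref{lem:avg}(2) and Proposition \ref{prop:decay} below. \hfill\qedsymbol

\section{Proof of localization at a trivial edge}

\begin{prop}\label{prop:decay}
Let $\ind_2^B(H,\Delta)=0$ and $\kappa\le\mu$, and let almost every $E\in\Delta$ be regular with rate $\kappa$. Then for every $f\in\cE$ and almost every $E\in\Delta$, almost surely $\hG_+f$ decays faster than any power.
\end{prop}

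We shall construct many local changes of the disorder, each of which rescales the Green function across one point of the edge and does almost nothing else. They force $\log\norm{\hG_{xy}}$ to fluctuate strongly. Since this quantity cannot be large and positive, it must be large and negative.

Fix $E$ such that $\Ex\,\xi<\infty$ and $\rho=0$ almost surely, as \eqref{eq:rank} permits. In this section $\hG=\hG_+=\hG_-$, which is almost surely a self-adjoint and $\tau$-invariant kernel. By \eqref{eq:reg}, the entries of $G(z)^2$ and $G(z)^*G(z)$ stay bounded as $\eta\to0$. So the bulk limit $G=G(E\pm\iu0)$ also exists and is self-adjoint and $\tau$-invariant, and \eqref{eq:W} holds for these limits.

For a large integer $k$ put
\[
b=2^k,\qquad\ell=k^4,\qquad\Lambda_a=\{x\in\Z^2:|x-a|\le\ell\}.
\]
Constants do not depend on $k$, $a$ or $\omega$. Note that factors $b^C$ and $\ed^{C\sqrt\ell}$ can be absorbed into $O(\ed^{-c\ell})$. We write $\alpha\subset\Lambda_a$ if $B_\alpha$ is supported in $\Lambda_a$.

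\subsection{A local perturbation that rescales the Green function}

\begin{lem}\label{lem:rescale}
For $a\in\cA\cap[0,b]$ there is an operator $Z_a=\sum_{\alpha\subset\Lambda_a}w_\alpha z_{a\alpha}B_\alpha$ with the following properties.
\begin{enumerate}
\item Each $z_{a\alpha}$ is a real polynomial in $(\omega_{\alpha'})_{\alpha'\subset\Lambda_a}$ and the real and imaginary parts of the entries of $\hG_{\Lambda_a}$. Its degree is at most five and its coefficients are bounded by $\ell^C$.
\item Fix $m$. Almost surely on the event that $\norm{\hG_{xy}}\le b^m\br x^6\br y^6$ for all $x,y$, we have
\[
(\hG Z_a\hG)_{xy}=\big(\Pi_a(x)-\Pi_a(y)\big)^2\hG_{xy}+O(\ed^{-c\ell})
\]
whenever $|x|,|y|\le4b$ and $|x_1-a|,|y_1-a|\ge\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Pi=\Pi_a$, $\Lambda=\Lambda_a$ and $N=[\hH_\omega,\Pi]$. Define
\[
L=N_\Lambda G_\Lambda W_\Lambda,\qquad Z_a=-2L^*\hG L+\re\big((2\Pi-\I)L\big).
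\]
Since $L$ commutes with $\tau$, the operator $Z_a$ is self-adjoint and $\tau$-invariant. It is supported in $\Lambda\cap\Gamma$.

The block $N_{xx'}$ vanishes unless $x$ and $x'$ lie on opposite sides of the cut defined by $\Pi$. In that case $|x_1-x_1'|=|x_1-a|+|x_1'-a|$, and
\begin{equation}\label{eq:S}
\norm{N_{xx'}}\norm{G_{x'y'}}\norm{W_{y'y}}\le C\br{x'-a}^\nu\ed^{-\kappa S},\qquad S=|x-x'|+|x'-y'|+d(y',y).
\end{equation}
The triangle inequality gives
\begin{equation}\label{eq:Slower}
S\ge|x-a|+|y-a|,\qquad S\ge|x'-a|,\qquad S\ge|y'-a| .
\end{equation}
The operators $N_\Lambda$ and $W_\Lambda$ are affine in $(\omega_\alpha)_{\alpha\subset\Lambda}$, and their coefficients obey the same bounds as they do. So $L_{xy}$ is a quadratic polynomial with coefficients bounded by $\ell^C\ed^{-\kappa|x-a|-\kappa|y-a|}$. The coefficients of $(Z_a)_{xy}$ then obey a bound of the same form, which is at most $\ell^C\ed^{-\kappa d(x,y)}$. This proves (1).

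For non-real $z$ we have $[\Pi,\hG(z)]=\hG(z)N\hG(z)$, and therefore
\[
[\Pi,[\Pi,\hG(z)]]=\hG(z)\big(2N\hG(z)N+(2\Pi-\I)N\big)\hG(z).
\]
Here $N^*=-N$, and $(2\Pi-\I)N$ is self-adjoint. By Lemma \ref{lem:decay}(3), the columns of $N\hG(z)$ decay faster than any power, uniformly in $\eta$. So we may let $\eta\downarrow0$. With $u_y=\hG P_y$ we obtain
\begin{multline}\label{eq:double}
(\Pi(x)-\Pi(y))^2\hG_{xy}=-2(Nu_x)^*\hG(Nu_y)\\
+\tfrac12u_x^*(2\Pi-\I)Nu_y+\tfrac12(Nu_x)^*(2\Pi-\I)u_y .
\end{multline}
Replacing $N$ by $L$ on the right gives $(\hG Z_a\hG)_{xy}$. By \eqref{eq:W},
\[
Nu_y-Lu_y=NGP_y+(NGW-L)u_y .
\]
We estimate this in the norm $h\mapsto\sum_{x'}\br{x'}^6\norm{h(x')}$. The first term is $O(\ed^{-c\ell})$, because every contribution to it leads from $y$ to the cut and $|y_1-a|\ge\ell$. The second is $O(\ed^{-c\ell})$ by \eqref{eq:S}, because every contribution has an index outside $\Lambda$, so that $S>\ell$ by \eqref{eq:Slower}. In the same norm $Lu_y$ is at most $b^C$. The same holds for $u_x$, and (2) follows from \eqref{eq:double}.
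\end{proof}

\subsection{Integration by parts}

Choose $A\subset\cA\cap[2\ell,b-2\ell]$ with mutual distances at least $3\ell$ and $|A|\ge cb/\ell$. Let $\cB=\bigcup_{a\in A}\Lambda_a$. We call $\omega_\alpha$ an inner variable if $\alpha\subset\Lambda_a$ for some $a\in A$. Let $\mathcal G$ be the event that $\{\xi\le b^2\}$ has positive probability conditionally on all other variables.

Fix a smooth non-increasing function $\theta$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. With Hilbert--Schmidt norms, put
\[
\zeta=\norm{\hG_\cB}_2,\qquad\chi=\I_{\mathcal G}\,\theta(\zeta^2/b^{36}),\qquad\theta_a=\theta\big(\norm{\hG_{\Lambda_a}}_2^2/\ell^{28}\big).
\]
If $\xi\le b^2$, then almost surely $\mathcal G$ holds, and $\zeta\le b^{18}$ by \eqref{eq:tame}. Hence
\begin{equation}\label{eq:chi}
\Prob(\chi\ne1)\le Cb^{-2}.
\end{equation}

On $\mathcal G$ we can choose reference values of the inner variables with $\xi\le b^2$. The resolvent identity gives
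\[
\hG=\hG^0-\hG^0V\hG^0+\hG^0V\hG_\cB V\hG^0,\qquad(\I+\hG^0_\cB V)^{-1}=\I-\hG_\cB V .
\]
By the first formula, the hypothesis of Lemma \ref{lem:rescale}(2) holds, with a fixed $m$, on the event $\Omega_b=\mathcal G\cap\{\zeta^2\le2b^{36}\}$. By the second, $\chi$ vanishes near the zeros of the determinant in \eqref{eq:rational}. So $\chi$ times a smooth function of finitely many entries of $\hG$ is smooth in the inner variables.

For $a\in A$ define the vector field
\[
Y_a=\theta_a\sum_{\alpha\subset\Lambda_a}z_{a\alpha}\partial_\alpha,\qquad\text{so that}\qquad Y_a\hG=-\theta_a\hG Z_a\hG .
\]
Let $s=\gamma'/\gamma$. Then $\Ex\,s(\omega_\alpha)^2<\infty$, because $(\gamma')^2\le2\norm{\gamma''}_\infty\gamma$. For smooth $\Psi$, integration by parts gives
\begin{equation}\label{eq:ibp}
\Ex\,Y_a(\chi\Psi)=\Ex\,\chi\Psi\delta_a,\qquad\delta_a=-\sum_{\alpha\subset\Lambda_a}\big(\partial_\alpha(\theta_az_{a\alpha})+\theta_az_{a\alpha}s(\omega_\alpha)\big).
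\end{equation}
By \eqref{eq:deriv}, $\delta_a$ is a function of $(\omega_\alpha)_{\alpha\subset\Lambda_a}$ and $\hG_{\Lambda_a}$ only. By Lemma \ref{lem:rescale}(1), this function and its gradient with respect to $\hG_{\Lambda_a}$ are bounded by
\[
h_a=\ell^C\Big(1+\sum_{\alpha\subset\Lambda_a}|s(\omega_\alpha)|\Big),\qquad\text{and}\qquad\Ex\,h_a^2\le\ell^C .
\]

\begin{lem}\label{lem:variance}
We have $|Y_a\chi|\le\ell^C\I_{\{\chi\ne1\}}$ and $\Ex\,\chi\big(\sum_{a\in A}\delta_a\big)^2\le\ell^Cb$.
\end{lem}

\begin{proof}
We work on $\Omega_b$, outside of which $\chi$ and $Y_a\chi$ vanish. The part of $Y_a\hG_\cB$ with a row or column in $\Lambda_a$ has Hilbert--Schmidt norm at most $2\theta_a\norm{\hG_{\Lambda_a}}\norm{Z_a}\zeta\le\ell^C\zeta$. By Lemma \ref{lem:rescale}(2), the rest has norm at most $\zeta+1$. This gives the first bound.

Let $a'\ne a$. The box $\Lambda_{a'}$ lies on one side of the cut at $a$, so $Y_a\hG_{\Lambda_{a'}}=O(\ed^{-c\ell})$ by Lemma \ref{lem:rescale}(2). Also $Y_a$ does not move the variables in $\Lambda_{a'}$. Hence $|Y_a\delta_{a'}|\le C\ed^{-c\ell}h_{a'}$. By \eqref{eq:ibp}, \eqref{eq:chi} and the Cauchy--Schwarz inequality,
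\[
|\Ex\,\chi\delta_{a'}\delta_a|\le\Ex\,|\delta_{a'}Y_a\chi|+\Ex\,\chi|Y_a\delta_{a'}|\le\ell^C/b .
\]
There are at most $b^2$ such terms, and at most $b$ diagonal terms, each bounded by $\ell^C$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:decay}}

Let $u=\hG f$, and take $k$ so large that $f$ is supported in $\Lambda_0$. Put
\[
\mathcal T=\{x\in\Gamma:b\le x_1\le2b,\ x_2\le2b\},\qquad X=\log\norm{\I_{\mathcal T}u}\in[-\infty,\infty).
\]
Every cut $a\in A$ separates the support of $f$ from $\mathcal T$. By Lemma \ref{lem:rescale}(2), on $\Omega_b$ we have $Y_a\I_{\mathcal T}u=-\theta_a\I_{\mathcal T}u+O(\ed^{-c\ell})$. So
\[
Y_aX=-\theta_a+O(\ed^{-c\ell})\qquad\text{on }\Omega_b\cap\{|X|\le2\sqrt\ell\}.
\]

Choose a smooth odd function $\psi$ with $0\le\psi'\le1$, such that $\psi'=1$ on $[-\sqrt\ell,\sqrt\ell]$ and $\psi'=0$ outside $[-2\sqrt\ell,2\sqrt\ell]$. Put $\Theta=\sum_{a\in A}\theta_a$. By \eqref{eq:ibp}, \eqref{eq:chi} and Lemma \ref{lem:variance},
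\[
\Ex\,\chi\psi'(X)\Theta=-\Ex\,\chi\psi(X)\sum_a\delta_a+\Ex\,\psi(X)\sum_aY_a\chi+O(1)\le\ell^C\sqrt b .
\]
Consequently
\begin{equation}\label{eq:anti}
\Prob\big(\chi=1,\ \Theta\ge|A|/2,\ |X|\le k^2\big)\le\ell^Cb^{-1/2}.
\end{equation}

It remains to see that $\Theta$ is large. Let $n_k$ be the number of $a\in[0,b]$ with $\norm{\hG_{\Lambda_a}}_2>\ell^{14}$. By \eqref{eq:weak}, $\int_\Delta\norm{\hG_{\Lambda_a}}_2^{1/2}dE\le C\ell^4$, so $\int_\Delta n_k\,dE\le Cb\ell^{-3}$. The set of $(E,\omega)$ with $n_k>b\ell^{-2}$ therefore has measure at most $Ck^{-4}$. By the Borel--Cantelli lemma, for almost every $E$ we have almost surely $\Theta\ge|A|-b\ell^{-2}\ge|A|/2$ for all large $k$.

The bounds \eqref{eq:chi} and \eqref{eq:anti} are also summable in $k$. So almost surely $|X|>k^2$ for all large $k$. Since $X\le Ck$ for large $k$ by \eqref{eq:tame}, we conclude that $\norm{\I_{\mathcal T}u}\le\ed^{-k^2}$ for all large $k$.

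This is the required decay in the sector $x_1\ge x_2$. The mirror image of the argument treats the sector $-x_1\ge x_2$, and Lemma \ref{lem:decay}(3) treats $x_2\ge|x_1|$. \hfill\qedsymbol

\section{Proof of the bulk-edge correspondence at fixed energy}\label{sec:bec}

We use two known facts. Let $T$ be a unitary and $P$ a projection, with $[T,P]$ compact, $\tau T\tau^*=T^*$ and $\tau P\tau^*=P$.
\begin{itemize}
\item[(A)] The spectrum of $TPT^*-P$ is symmetric about zero, including multiplicities, and its eigenvalues in $(0,1)$ have even multiplicity \cite[Section 4.1]{BC}. So for $0<\lambda<1$, the number of eigenvalues below $-\lambda$ has parity $\ind_2(T,P)$. This observation is used for a stability result in \cite{DSZ}.
\item[(B)] We have $\ind_2(T,P)=\dim\ker(PTP+P^\perp)\bmod2$. On Fredholm operators $F$ with $\tau F\tau^*=F^*$, the quantity $\dim\ker F\bmod2$ is invariant under norm-continuous paths, and hence under compact perturbations within this class \cite{AS,SB}.
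\end{itemize}
Fix a localized and tame $E$, and write $\Pi=\Pi_0$ and $J=J_0$. We construct unitaries $T_\eta$ that carry the bulk index, such that the eigenvalues of $\Pi-T_\eta\Pi T_\eta^*$ converge to those of $\cJ$.

\subsection{Functions of the angle}

For $0<\eta\le1$ let $G=G(E+\iu\eta)$ and $\hG=\hG(E+\iu\eta)$, and put
\[
g(t)=\frac12-\frac1\pi\arctan\frac{t-E}\eta,\qquad D=g(H)-P_F,\qquad\hat g=g(\hH)\oplus0 .
\]
By \eqref{eq:loc}, $E$ is not an eigenvalue of $H$. The functional calculus gives
\begin{equation}\label{eq:D}
\begin{gathered}
D=\frac1\pi\int_0^\eta\re G(E+\iu s)\,ds,\\
\cU:=\ed^{2\pi\iu D}=\I+2\iu\eta G,\qquad\hat\cU:=\ed^{2\pi\iu\hat g}=\I+2\iu\eta\hG .
\end{gathered}
\end{equation}

Let $\cC$ be the algebra of Lipschitz functions on the unit circle. They act by multiplication, as functions of the direction of $x$, where the origin is assigned the direction $(1,0)$. Let $\cC_+\subset\cC$ consist of the functions whose support lies in the open upper half circle.

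For uniformly bounded families of operators indexed by $\eta$, write $T\sim T'$ if $T-T'$ is compact for each $\eta$. Write $T\approx T'$ if in addition $\norm{T-T'}\to0$ as $\eta\to0$. Each relation is equality modulo a closed two-sided ideal.

\begin{lem}\label{lem:angular}
Let $\varphi\in\cC$ and $\varphi_+\in\cC_+$. Then
\begin{enumerate}
\item $[D,\varphi]\approx0$;
\item $\varphi_+\hat\cU\approx\varphi_+\cU\approx\hat\cU\varphi_+$;
\item $[\hat g,\varphi]\sim0$, $[P_F,\varphi]\sim0$ and $\varphi_+\hat g\sim\varphi_+(P_F+D)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:D} and \eqref{eq:loc}, $\norm{D_{xy}}\le C_k\eta\br x^\nu\br{x-y}^{-k}$. Interpolating with $\norm D\le1$ gives
\[
\norm{D_{xy}}\le C\eta^{1/(2\nu)}\br x^{1/2}\br{x-y}^{-5}.
\]
Now $|\varphi(x)-\varphi(y)|\le C|x-y|/\br x$. By Schur's test, $[D,\varphi]$ is the compact operator $\eta^{1/(2\nu)}\br x^{-1/2}$ times a uniformly bounded one. This proves (1).

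Summing Lemma \ref{lem:decay}(2) over the support of $\varphi_+$ shows that $\varphi_+(\hat\cU-\cU)$ and $(\hat\cU-\cU)\varphi_+$ have trace norm $O(\sqrt\eta)$. With (1), this proves (2).

By \eqref{eq:local}, the operators $[H,\varphi]$, $[\hH,\varphi]$ and $\varphi_+(H-\hH)$ are compact. Approximating $g$ uniformly by polynomials and using (1) gives (3).
\end{proof}

Choose $\beta\in\cC_+$ with $0\le\beta\le1$ and $\beta=1$ near the direction $(0,1)$. Choose $\varphi_\uparrow,\varphi_\downarrow\in\cC$, equal to $1$ near $(0,1)$ and $(0,-1)$ respectively, such that $\varphi_\uparrow$ is supported where $\beta=1$ and $\varphi_\downarrow$ is supported in the open lower half circle. Then $\Pi(1-\varphi_\uparrow-\varphi_\downarrow)\in\cC$. Hence
\begin{equation}\label{eq:principle}
[Z,\varphi]\sim0\text{ for all }\varphi\in\cC\quad\text{and}\quad\varphi_\uparrow Z\sim0\sim\varphi_\downarrow Z\qquad\Longrightarrow\qquad[Z,\Pi]\sim0,
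\end{equation}
and the same holds for $\approx$. Define
\[
S=\ed^{-\iu\pi\beta D\beta},\qquad T_\eta=S\,\hat\cU S .
\]
Then $\tau T_\eta\tau^*=T_\eta^*$. The factors $S$ cancel the contribution of the localized bulk states to $\hat\cU$ along the cut.

\subsection{The index}

The next homotopy is a variant of those in \cite{FSSWY,BSS}.

\begin{lem}\label{lem:index}
For each $\eta$, the commutator $[T_\eta,\Pi]$ is compact and $\ind_2(T_\eta,\Pi)=\ind_2^B(H,E)$.
\end{lem}

\begin{proof}
For $0\le t\le1$ put
\[
T^{(t)}=\ed^{-\iu\pi t\beta D\beta}\,\ed^{2\pi\iu(t\hat g+(1-t)\beta P_F\beta)}\,\ed^{-\iu\pi t\beta D\beta}.
\]
This is a norm-continuous path of unitaries with $\tau T^{(t)}\tau^*=T^{(t)*}$ and $T^{(1)}=T_\eta$. By Lemma \ref{lem:angular}, $T^{(t)}$ commutes with $\cC$ modulo compact operators, and
\[
\varphi_\uparrow T^{(t)}\sim\varphi_\uparrow\ed^{-\iu\pi tD}\ed^{2\pi\iu(P_F+tD)}\ed^{-\iu\pi tD}=\varphi_\uparrow,\qquad\varphi_\downarrow T^{(t)}=\varphi_\downarrow .
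\]
So \eqref{eq:principle} gives $[T^{(t)},\Pi]\sim0$. By (B), $\ind_2(T^{(t)},\Pi)$ does not depend on $t$.

At $t=0$ we have $T^{(0)}-\I\sim(\ed^{2\pi\iu\beta^2}-1)P_F$. Hence
\[
\Pi T^{(0)}\Pi+\Pi^\perp\sim P_FvP_F+P_F^\perp,\qquad v=1+\Pi(\ed^{2\pi\iu\beta^2}-1).
\]
The function $v$ belongs to $\cC$, has modulus one, and has winding number one. So it can be deformed to $U$ through functions in $\cC$ of modulus one, and (B) gives the claim.
\end{proof}

\subsection{The spectrum}

For $R>0$ let $J^R$ be the restriction of $J$ to $\{|x|\le R\}$.

\begin{lem}\label{lem:spectrum}
We have
\[
\lim_{R\to\infty}\limsup_{\eta\to0}\big\Vert\Pi-T_\eta\Pi T_\eta^*-2\eta\,\hG J^R\hG^*\big\Vert=0 .
\]
\end{lem}

\begin{proof}
We can write $S-\I=\beta Y\beta$ with $Y$ uniformly bounded. Modulo $\approx$, the operators $\beta,D,S,\cU$ commute with each other and with $\cC$. So Lemma \ref{lem:angular}(2) gives
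\[
T_\eta\approx\hat\cU+\cU(S^2-\I)\approx\I+(1-\beta)(\hat\cU-\I)+Z,\qquad Z=\cU(S^2-\I)+\beta(\cU-\I).
\]
Since $\varphi_\uparrow S^2\approx\varphi_\uparrow\cU^{-1}$, we have $\varphi_\uparrow Z\approx0$. Also $\varphi_\downarrow Z\approx0$. Thus $[Z,\Pi]\approx0$ by \eqref{eq:principle}, and \eqref{eq:ids} gives
\begin{equation}\label{eq:comm}
[\Pi,T_\eta]\approx(1-\beta)[\Pi,\hat\cU]=2\eta(1-\beta)\hG J\hG .
\end{equation}

Put $c_x=\sup_\eta\sqrt\eta\,\norm{(1-\beta)\hG P_x}$. By Lemma \ref{lem:decay}(1), $c_x\le C\br x^6$. If $x$ lies in a narrow cone around the direction $(0,1)$, its distance from the support of $1-\beta$ is at least $c|x|$. In that cone $c_x$ therefore decays faster than any power, by \eqref{eq:loc} and Lemma \ref{lem:decay}(2). For $x\in\Gamma$ outside the cone we have $|x|\le C|x_1|$. With \eqref{eq:J} we obtain
\[
\sum_{x,y}c_x\norm{J_{xy}}\br y^6<\infty .
\]
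So replacing $J$ by $J^R$ in \eqref{eq:comm} causes an error that tends to zero as $R\to\infty$, uniformly in $\eta$.

For fixed $x$, the operators $\beta\hG P_x$, $P_x\hG\beta$ and $P_x\hG^*\beta$ are bounded uniformly in $\eta$, by Lemma \ref{lem:decay}(3). Using also $\hG\,\hat\cU^*=\hG^*$, we find that as $\eta\to0$
\[
\sqrt\eta\,(1-\beta)\hG P_x=\sqrt\eta\,\hG P_x+o(1),\qquad\sqrt\eta\,P_x\hG T_\eta^*=\sqrt\eta\,P_x\hG^*+o(1).
\]
The claim follows because $\Pi-T_\eta\Pi T_\eta^*=[\Pi,T_\eta]T_\eta^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bec}}

Convergence in trace norm was noted after Lemma \ref{lem:decay}, and $\norm\cJ\le1$ follows from \eqref{eq:Jr}.

Let $\rho_{\eta,R}$ be the restriction of $2\eta\,\hG^*\hG$ to $\{|x|\le R\}$. The operator $2\eta\,\hG J^R\hG^*$ has the same non-zero eigenvalues as the finite matrix $\rho_{\eta,R}^{1/2}J^R\rho_{\eta,R}^{1/2}$. As $\eta\to0$, these converge to the eigenvalues of $\Phi^*J^R\Phi$. As $R\to\infty$, the latter operator converges in norm to $\cJ$.

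Let $\lambda\in(0,1)$ not be an eigenvalue of $\cJ$. By Lemma \ref{lem:spectrum} and the min-max principle, for small $\eta$ the operators $\cJ$ and $\Pi-T_\eta\Pi T_\eta^*$ have the same number of eigenvalues above $\lambda$. By (A) and Lemma \ref{lem:index}, this number has parity $\ind_2^B(H,E)$. Letting $\lambda$ vary proves both remaining claims. \hfill\qedsymbol

\appendix

\section{Mobility gaps}\label{app}

Let $I$ be an open interval, and let $\Delta$ be a bounded interval with $\overline\Delta\subset I$. Put
\[
Q(x,y)=\sup_{|f|\le1}\norm{(f\I_I)(H)_{xy}},
\]
the supremum being over Borel functions. The hypothesis of (1) below is part of the definition of a mobility gap in \cite{BSS}.

\begin{lem}\mbox{}
\begin{enumerate}
\item If there is $\nu$ such that $Q(x,y)\le C_k\br x^\nu\br{x-y}^{-k}$ for all $k$, then almost every $E\in\Delta$ is localized.
\item Let $H$ be random, with law invariant under translations along the edge and with non-random constants in \eqref{eq:local}. If $\Ex\,Q(x,y)\le C\ed^{-c|x-y|}$, there is $\mu'>0$ such that, almost surely, almost every $E\in\Delta$ is regular with rate $\mu'$.
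\end{enumerate}
\end{lem}

\begin{proof}
Let $z=E+\iu\eta$ with $E\in\Delta$. Put $q(t)=1-c_0(t-z)(t-\bar z)$, with $c_0$ so small that $0\le q\le1$ on $\sigma(H)$. The polynomial $p_m(t)=(1-q(t)^m)/(t-z)$ is bounded by $Cm$ on $\sigma(H)$. On $\sigma(H)\setminus I$ it differs from $(t-z)^{-1}$ by at most $C\ed^{-cm}$. Moreover $\norm{p_m(H)_{xy}}\le C^m\ed^{-\mu|x-y|/2}$ by \eqref{eq:local}. Taking $m$ to be a small multiple of $|x-y|$, rounded up, we get
\[
\norm{(\I_{I^c}(H)G(z))_{xy}}\le C\ed^{-c|x-y|}+C\br{x-y}Q(x,y).
\]
Applying \eqref{eq:weak} to $\I_I(H)G(z)$ now gives
\[
\int_\Delta\sup_\eta\norm{G_{xy}(E+\iu\eta)}^{1/2}dE\le C\ed^{-c|x-y|}+C\big(\br{x-y}Q(x,y)\big)^{1/2}.
\]
For (1), multiply by $\br x^{-3-\nu/2}\br{x-y}^k$ and sum over $x$ and $y$. The result is finite for every $k$, which gives \eqref{eq:loc} for almost every $E$, with $\nu+6$ in place of $\nu$.

For (2), the same bound shows that for small $\mu'$
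\[
M_a=\sum_{x,y}\br{x-a}^{-3}\ed^{\mu'|x-y|/2}\sup_\eta\norm{G_{xy}(E+\iu\eta)}^{1/2}
\]
is almost surely finite, for almost every $E$. The sequence $(M_a)$ is stationary. By Birkhoff's theorem, almost surely the set $\{a:M_a\le C\}$ has positive density in both directions when $C$ is large. This gives \eqref{eq:reg} with $\nu=6$, and Fubini's theorem completes the proof.
\end{proof}

\end{document}
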